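\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tP}{\mathbb{P}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\title{An elementary derivation of the speed of a reducible\\ multitype branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biggins [\textit{Ann. Appl. Probab.} \textbf{22} (2012) 1778--1821] showed that the rightmost particle of a reducible multitype branching random walk has an almost sure speed, given by a maximum over pairs of classes of types. This paper gives a short, self-contained proof of that theorem in its full generality. One second moment estimate gives the lower bound, one first moment estimate gives the upper bound, and a comparison of two ratios shows that they agree. Neither large deviation theorems nor results for the irreducible case are used. The same estimates also yield Biggins' growth rate for the number of $n$th-generation particles to the right of $na$.
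\end{abstract}

\section{Introduction}\label{intro}

A population on $\R$ descends from one ancestor at the origin, and each of its members has a type from a finite set. A particle $u$ has generation $|u|$, type $\sigma_u$ and position $z_u$. The types of its children and their displacements from it form a point process, whose law depends only on $\sigma_u$, and different families are independent. Families may be infinite. Write $\tP_\nu$ and $\tE_\nu$ when the ancestor has type $\nu$, and let $\cF^{(n)}$ be the history up to generation $n$. Let $Z^{(n)}_\sigma$ count the positions of the type $\sigma$ particles in generation $n$, and let $\cB^{(n)}_\sigma$ be the supremum of those positions, with $\sup\varnothing=-\infty$. For $\theta\ge0$ define a matrix $m(\theta)$, with entries in $[0,\infty]$, by the case $n=1$ of
\begin{equation}\label{powers}
(m(\theta)^n)_{\nu\sigma}=\tE_\nu\int e^{\theta z}Z^{(n)}_\sigma(dz).
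\end{equation}
The branching property then gives \eqref{powers} for every $n$, with $0\cdot\infty=0$.

The types fall into self-communicating classes $\cC_1,\dots,\cC_K$, each corresponding to an irreducible diagonal block of $m$. For $i\ne j$, write $i\to j$ if a type in $\cC_i$ can have a child in $\cC_j$. Write $i\preceq j$ if $i=j$ or a chain of such arrows leads from $i$ to $j$. The classes are numbered so that $i\preceq j$ implies $i\le j$. Only lines of descent from a type in $\cC_1$ to a type in $\cC_K$ will matter, so it is assumed that $1\preceq i\preceq K$ for all $i$.

Let $\kappa_i(\theta)$ be the logarithm of the Perron--Frobenius eigenvalue of the $i$th block of $m(\theta)$. It is taken to be $\infty$ if that block has an infinite entry or if $\theta<0$. Let $\cD(\kappa_i)$ be the set where $\kappa_i$ is finite, and let $\cD^+(\kappa_i)=\cD(\kappa_i)+[0,\infty)$. Finally, let $\cD_{i,j}$ be the set of $\theta\ge0$ for which every entry of $m(\theta)$ leading from $\cC_i$ to $\cC_j$ is finite. The result to be proved is Theorem~1.1 of \citet{B12}.

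\begin{theorem}\label{main}
Let $\nu\in\cC_1$ and $\sigma\in\cC_K$. Suppose that the first block is primitive, that $\kappa_1(0)>0$ and that, $\tP_\nu$-almost surely, every generation contains a particle with type in $\cC_1$. Suppose also that
\begin{equation}\label{A}
\kappa_i(\phi_i)<\infty\quad(1\le i\le K)\qquad\text{for some }0<\phi_1\le\dots\le\phi_K
\end{equation}
and that
\begin{equation}\label{B}
\Bigl(\bigcap_{l\preceq i}\cD^+(\kappa_l)\Bigr)\cap\cD(\kappa_j)\subset\cD_{i,j}\qquad\text{whenever }i\to j.
\end{equation}
Then
\begin{equation}\label{speed}
\frac{\cB^{(n)}_\sigma}{n}\to\Gamma=\max_{i\preceq j}\ \inf_{0<\varphi\le\theta}\ \max\Bigl\{\frac{\kappa_i(\varphi)}{\varphi},\frac{\kappa_j(\theta)}{\theta}\Bigr\}\qquad\text{a.s.-}\tP_\nu .
\end{equation}
\end{theorem}

Three remarks connect this with the original statement. First, that statement has $\cD^+(\kappa_i)$ in place of the bracketed intersection in \eqref{B}, which is a stronger assumption. Second, when $K\ge2$ the terms with $i=j$ can be omitted from \eqref{speed}: such a term is $\inf_{\theta>0}\kappa_i(\theta)/\theta$, which is no larger than any other term involving $i$. Third, \eqref{A} and \eqref{B} plainly hold when the nonzero entries of $m$ are all finite on the same subset of $[0,\infty)$ and that subset contains a positive number. As in the original, later classes may be periodic or subcritical, displacements may be degenerate, and no moments are needed beyond those stated.

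The irreducible case is due to \citet{B76}, following \citet{H74} and \citet{K75}. With several classes, $\Gamma$ can exceed the speed of every class taken alone. This was discovered in a deterministic model by \citet{WLL07}, and is discussed for two types by \citet{B10} and, for branching Brownian motion, by \citet{BM21}. The only proof of Theorem~\ref{main} that I know is the one in \citet{B12}. It develops large deviation estimates for a single class, splits the process into sequential ones, and bounds the numbers in these through two recursions on convex functions. A substantial amount of convex analysis then identifies the recursions with each other and reduces the speed to pairs of classes.

The proof here works instead with \emph{loops}. A loop records that, in a fixed number of generations, a particle produces on average more than $e^g$ descendants of its own type displaced by at least $x$. Measured against a target speed, some loops gain numbers and lose ground, while others gain ground and lose numbers. For each class, take the best rate at which ground can be exchanged for numbers, in that class or an earlier one. If a loop in the class can make the reverse exchange on better terms, then two loops together beat the target. If this never happens, the best rates are exponents for which a first moment argument shows that the target cannot be beaten. This dichotomy gives the existence of the speed and the reduction to pairs at the same time.

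Several ingredients are borrowed. Lower bounds from embedded Galton--Watson processes go back to the papers on the irreducible case, and are used in \citet{B77,B12}. Lemma~\ref{loops} is a dual form of Cram\'er's theorem; compare \citet{CP11}. The second moment bound is the usual one for varying environments, as in \citet{A75}, and the stopping argument in Section~\ref{upper} is of the kind used by \citet{RS71}. Optimizing over paths along which expected numbers never become exponentially small, and the appearance of ordered exponents in the dual problem, are present in \citet{B10,B12} and, for time-inhomogeneous walks, in \citet{M15}; ordered exponents also occur in \citet{WLL07}. The contribution here is the direct construction of the exponents in Proposition~\ref{match}, together with bounds that need nothing more.

Section~\ref{seq} states a companion result on numbers. Sections~\ref{prelim}--\ref{matching} contain the whole proof of Theorem~\ref{main}. Section~\ref{rate}, on which that proof does not depend, deduces the companion result.

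\section{Results for the sequential case}\label{seq}

Call the process sequential if the only arrows are $1\to2\to\dots\to K$. Let $f^*(a)=\sup_\theta\{\theta a-f(\theta)\}$. Let $f^\circ$ equal $f$ where $f\le0$ and $\infty$ elsewhere, and let $\mathfrak C[f_1,f_2]$ be the largest lower semi-continuous convex function below $f_1$ and $f_2$. Define
\[
r_1=(\kappa_1^*)^\circ,\qquad r_j=\mathfrak C[r_{j-1},\kappa_j^*]^\circ\quad(2\le j\le K).
\]
Together with Theorem~\ref{main}, the next result contains Theorem~2.4 of \citet{B12}. Throughout, $\log0=-\infty$.

\begin{theorem}\label{numbers}
For a sequential process satisfying the conditions of Theorem~\ref{main}, $\Gamma=\inf\{a:r_K(a)>0\}$ and, for each $a\ne\Gamma$,
\[
\frac1n\log Z^{(n)}_\sigma[na,\infty)\to-r_K(a)\qquad\text{a.s.-}\tP_\nu .
\]
\end{theorem}

The further results in \citet{B12} on what happens when \eqref{B} fails are not considered here.

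\section{Preliminaries}\label{prelim}

The conditions of Theorem~\ref{main} are in force from now on. The only matrix theory needed is that a finite irreducible nonnegative matrix has a strictly positive right eigenvector for its Perron--Frobenius eigenvalue, and that all large powers of a primitive matrix are strictly positive \citep[Chapter~1]{S81}.

\begin{definition}
A \emph{step} from type $\tau$ to type $\upsilon$ is a triple $(t,x,g)$, with $t$ a positive integer and $x,g\in\R$, such that
\[
\tE_\tau Z^{(t)}_\upsilon[x,\infty)>e^g .
\]
Its \emph{duration} is $t$ and its \emph{gain} is $g$. When $\upsilon=\tau\in\cC_i$ it is a \emph{loop} at $\tau$, or in $\cC_i$.
\end{definition}

If $\tau$ can have a descendant of type $\upsilon$ after $t$ generations, then a step of duration $t$ from $\tau$ to $\upsilon$ exists: take $x$ and $g$ sufficiently negative. By the branching property, a positive integer multiple of a loop is a loop.

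\begin{lemma}\label{loops}
For $\tau\in\cC_i$ and $\theta\ge0$,
\[
\kappa_i(\theta)=\sup\Bigl\{\frac{g+\theta x}{t}:(t,x,g)\text{ is a loop at }\tau\Bigr\}.
\]
In particular, every type in $\cC_1$ has a loop with positive gain.
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{PF}
\kappa_i(\theta)=\sup_{t\ge1}\frac1t\log(m(\theta)^t)_{\tau\tau}.
\end{equation}
If the block has an infinite entry, some closed path through $\tau$ uses it, and both sides are infinite. Otherwise the eigenvector $v$ satisfies $\sum_{\upsilon\in\cC_i}(m(\theta)^t)_{\tau\upsilon}v_\upsilon=e^{t\kappa_i(\theta)}v_\tau$. Thus $(m(\theta)^t)_{\tau\tau}\le e^{t\kappa_i(\theta)}$, while some $(m(\theta)^t)_{\tau\upsilon}$ is at least a fixed positive multiple of $e^{t\kappa_i(\theta)}$. Appending a fixed path from $\upsilon$ back to $\tau$ and letting $t\to\infty$ gives \eqref{PF}.

By \eqref{powers}, a loop at $\tau$ has $e^{g+\theta x}\le(m(\theta)^t)_{\tau\tau}$, so $(g+\theta x)/t\le\kappa_i(\theta)$. Conversely, let $b<\kappa_i(\theta)$. By \eqref{PF} and monotone convergence, there are positive integers $t$ and $L$ such that the restriction $\mu$ of $\tE_\tau Z^{(t)}_\tau$ to $[-L,L]$ has $\int e^{\theta z}\mu(dz)>e^{bt}$. The $k$-fold convolution of $\mu$ lives on $[-kL,kL]$, is dominated by $\tE_\tau Z_\tau^{(kt)}$, and has transform greater than $e^{bkt}$. Cover $[-kL,kL]$ by $2kL+1$ intervals $[x,x+1)$. For one of them,
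\[
e^{\theta(x+1)}\,\tE_\tau Z^{(kt)}_\tau[x,\infty)>\frac{e^{bkt}}{2kL+1}.
\]
So $(kt,x,g)$ is a loop, where $g+\theta x=bkt-\theta-\log(2kL+1)$. Divide by $kt$, let $k\to\infty$ and then let $b\uparrow\kappa_i(\theta)$. The last assertion is the case $\theta=0$.
\end{proof}

\begin{definition}
A \emph{plan} is a finite sequence of loops $(t_1,x_1,g_1),\dots,(t_k,x_k,g_k)$, in classes $i_1\preceq\dots\preceq i_k$, such that $g_1+\dots+g_s\ge0$ for $s=1,\dots,k$. Its \emph{speed} is $\sum x_s/\sum t_s$ and its \emph{growth} is $\sum g_s/\sum t_s$.
\end{definition}

Only plans with two loops are needed for Theorem~\ref{main}.

\section{Lower bounds on numbers}\label{lower}

The aim of this section is to show that every plan is carried out by some of the population.

\begin{proposition}\label{lb}
If a plan has speed $b$ and growth $h$ then, $\tP_\nu$-almost surely,
\begin{equation}\label{lbeq}
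\liminf_n\frac1n\log Z^{(n)}_\sigma[na,\infty)\ge h\qquad\text{for all }a<b.
\end{equation}
In particular, $\liminf_n\cB^{(n)}_\sigma/n\ge b$.
\end{proposition}

For each step $(t,x,g)$ from $\tau$ to $\upsilon$, use monotone convergence to fix an integer $M$ with
\[
\tE_\tau\min\{Z^{(t)}_\upsilon[x,\infty),M\}\ge e^g.
\]
To \emph{apply} the step to a particle of type $\tau$ is to retain its type $\upsilon$ descendants, $t$ generations later, that are displaced from it by at least $x$. If there are more than $M$, only the first $M$ in a fixed labelling of the family tree are retained.

Consider a chain of steps, each starting at the type where the previous one ends. Apply the first to the ancestor, the second to all particles retained by the first, and so on. Let $N_s$ be the number retained after $s$ steps, with $N_0=1$, and let $\mu_s=\tE N_s\ge e^{g_1+\dots+g_s}$. Given the past, $N_s$ is a sum of $N_{s-1}$ independent copies of a bounded variable $\xi_s$, whose law depends only on the $s$th step. Hence
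\[
\tE(N_s/\mu_s)^2=\tE(N_{s-1}/\mu_{s-1})^2+\frac{\operatorname{Var}\xi_s}{(\tE\xi_s)^2\,\mu_{s-1}}.
\]
When all the steps are drawn from a finite collection, this gives
\begin{equation}\label{second}
\tE(N_k/\mu_k)^2\le1+C_0\sum_{s<k}\mu_s^{-1},
\end{equation}
where $C_0$ depends only on the collection.

\begin{lemma}\label{poly}
For a plan with speed $b$ and growth $h$, and $\tau\in\cC_1$, there is a constant $C$ such that, for all large $n$,
\[
\tP_\tau\bigl(Z^{(n)}_\sigma[nb-C,\infty)\ge e^{nh-C}\bigr)\ge\frac1{Cn}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the total duration of the plan. Since its classes are in order, there are linking steps from $\tau$ to the type of its first loop, from the type of each loop to that of the next, and from the type of its last loop to $\sigma$. Fix these, and let $D$ be their total duration. By primitivity there is a $d_0$ such that $\tau$ has loops of each duration $d$ with $d_0\le d<d_0+T$. Fix one for each $d$.

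Every large $n$ can be written as $d+D+qT$, with $d$ in this range and $q$ a positive integer. Form a chain from the loop of duration $d$ followed by the plan, with each loop of the plan repeated $q$ times in succession and the links inserted. This chain leads from $\tau$ to $\sigma$ in exactly $n$ generations, and has $k\le n$ steps from a fixed finite collection. Its displacements add up to $nb+O(1)$ and its gains to $nh+O(1)$.

The partial sums of the gains are bounded below uniformly in $n$. Indeed, those of the repeated plan interpolate linearly between $q$ times those of the plan, and so are nonnegative, and the other steps are bounded in number. Hence \eqref{second} gives $\tE(N_k/\mu_k)^2=O(n)$. The Paley--Zygmund inequality,
\[
\tP_\tau(N_k\ge\mu_k/2)\ge\frac{1}{4\,\tE(N_k/\mu_k)^2},
\]
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lb}]
Let $E$ be the event in \eqref{lbeq}, and let $\tau\in\cC_1$. Take a loop at $\tau$ with positive gain, of duration $t_0$ say, and apply it repeatedly. Now $\mu_s=\mu_1^s$ with $\mu_1>1$. By \eqref{second} the martingale $N_s/\mu_s$ is bounded in $L^2$, so its limit has mean one. Put $s=s(n)=\lfloor\sqrt n\rfloor$. Then, with positive $\tP_\tau$-probability, $N_{s(n)}\ge n^2$ for all large $n$.

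Call one of these $N_{s(n)}$ particles successful if the process descending from it, viewed from its own position, realizes the event in Lemma~\ref{poly} with $n-st_0$ in place of $n$. Given $\cF^{(st_0)}$, successes are independent and, for large $n$, each has probability at least $1/(Cn)$. Therefore
\[
\tP_\tau\bigl(N_{s(n)}\ge n^2\text{ and there is no success}\bigr)\le\Bigl(1-\frac1{Cn}\Bigr)^{n^2}\le e^{-n/C},
\]
which is summable. A successful particle has at least $e^{nh-O(\sqrt n)}$ descendants of type $\sigma$ in generation $n$ to the right of $nb-O(\sqrt n)$. So the Borel--Cantelli lemma gives $\tP_\tau(E)>0$. Let $\delta=\min_{\tau\in\cC_1}\tP_\tau(E)>0$.

Since \eqref{lbeq} covers every $a<b$, it is insensitive to fixed shifts in time and space. Thus $E$ occurs whenever it occurs for the process descending from some particle. Every generation contains a particle with type in $\cC_1$, so $\tP_\nu(E\mid\cF^{(n)})\ge\delta$ almost surely for all $n$. By L\'evy's zero--one law these conditional probabilities converge almost surely to the indicator of $E$, and so $\tP_\nu(E)=1$. The final assertion holds because $h\ge0$.
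\end{proof}

\section{Upper bounds on numbers}\label{upper}

The upper bound rests on a sum over all generations at once. Its almost sure finiteness, unlike the finiteness of its mean, is automatically preserved when the exponent is increased. This is what allows each class to use a larger exponent than its predecessors.

\begin{proposition}\label{ub}
Suppose that $0<\theta_i\le\theta_j$ whenever $i\preceq j$, and that $\kappa_j(\theta_j)\le c\theta_j$ for all $j$. Then, for $\theta\ge\theta_K$ and $a\in\R$,
\[
\limsup_n\frac1n\log Z^{(n)}_\sigma[na,\infty)\le\theta(c-a)\qquad\text{a.s.-}\tP_\nu .
\]
In particular, $\limsup_n\cB^{(n)}_\sigma/n\le c$ almost surely.
\end{proposition}

\begin{proof}
Fix $c'>c$ and let
\[
W_j(\theta)=\sum_{u:\,\sigma_u\in\cC_j}e^{\theta(z_u-c'|u|)}.
\]
It will be shown, by induction on $j$, that $W_j(\theta)<\infty$ almost surely for $\theta\ge\theta_j$. Since $W_j(\theta)\le W_j(\theta_j)^{\theta/\theta_j}$ for such $\theta$, it is enough to treat $\theta=\theta_j$.

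Let $v$ be the positive right eigenvector of the $j$th block of $m(\theta_j)$, extended by zero to the other types. Put
\[
\rho=e^{\kappa_j(\theta_j)-c'\theta_j}<1,\qquad X_n=\sum_{|u|=n}v_{\sigma_u}e^{\theta_j(z_u-c'n)} .
\]
Separating the parents in $\cC_j$ from the rest gives $\tE_\nu[X_{n+1}\mid\cF^{(n)}]=\rho X_n+Y_n$, where
\[
Y_n=e^{-c'\theta_j}\sum_{i:\,i\to j}\ \sum_{|u|=n,\ \sigma_u\in\cC_i}(m(\theta_j)v)_{\sigma_u}\,e^{\theta_j(z_u-c'n)} .
\]
If $l\preceq i\to j$ then $\theta_j\ge\theta_l\in\cD(\kappa_l)$, and also $\theta_j\in\cD(\kappa_j)$. So \eqref{B} shows that the coefficients $(m(\theta_j)v)_{\sigma_u}$ here are finite. Hence $\sum_nY_n$ is at most a constant multiple of $\sum_{i:\,i\to j}W_i(\theta_j)$, which is almost surely finite by the induction hypothesis. (For $j=1$ the sum is empty.)

Fix $L>0$, let $A_n=\{\sum_{k<n}Y_k\le L\}$ and let $e_n=\tE_\nu[X_n;A_n]$. Since $A_{n+1}\in\cF^{(n)}$ and $A_{n+1}\subset A_n$,
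\[
e_{n+1}\le\rho e_n+\tE_\nu[Y_n;A_{n+1}].
\]
The last terms add up to at most $L$, so $\sum_ne_n\le(v_\nu+L)/(1-\rho)$. Thus $\sum_nX_n$ is almost surely finite on $\{\sum_nY_n\le L\}$. Letting $L\to\infty$ and using the positivity of $v$ on $\cC_j$ gives $W_j(\theta_j)<\infty$ almost surely, which completes the induction.

Finally, $Z^{(n)}_\sigma[na,\infty)\le W_K(\theta)e^{n\theta(c'-a)}$, and letting $c'\downarrow c$ gives the bound. When $a>c$ the counts therefore tend to zero and, being integers, are eventually zero.
\end{proof}

\section{Matching the lower and upper bounds}\label{matching}

Let $V$ be the supremum of the speeds of plans with two loops. A loop $(t,x,g)$ with $g>0$, used twice, is such a plan, so it satisfies $x\le Vt$. There are such loops in $\cC_1$, so $V>-\infty$. For $c>V$, define
\begin{equation}\label{theta}
\theta_j(c)=\sup\Bigl\{\frac{g}{ct-x}:(t,x,g)\text{ is a loop with }g>0\text{ in some }\cC_i\text{ with }i\preceq j\Bigr\}.
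\end{equation}
The denominators here are at least $(c-V)t>0$.

\begin{proposition}\label{match}
$V=\Gamma<\infty$. For each $c>V$, the numbers $\theta_j=\theta_j(c)$ are finite and satisfy the conditions of Proposition~\ref{ub}.
\end{proposition}

\begin{proof}
Condition \eqref{A} gives $\Gamma<\infty$. Take a plan $(t,x,g),(t',x',g')$ in classes $i\preceq j$. Let $0<\varphi\le\theta$, and suppose that $\kappa_i(\varphi)\le b\varphi$ and $\kappa_j(\theta)\le b\theta$. By Lemma~\ref{loops}, and because $g\ge0$ and $g+g'\ge0$,
\[
x+x'\le b(t+t')-\frac g\varphi-\frac{g'}\theta\le b(t+t')-\frac{g+g'}\theta\le b(t+t').
\]
Hence $V\le\Gamma$.

Now let $c>V$. The $\theta_j$ are positive because $1\preceq j$, and $\theta_i\le\theta_j$ for $i\preceq j$ by definition. They are finite because, for a loop in $\cC_i$ with $g>0$, the inequality $g+\phi_ix\le t\kappa_i(\phi_i)$ gives
\[
\frac g{ct-x}\le\phi_i+\frac{|\kappa_i(\phi_i)-c\phi_i|}{c-V}.
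\]
By Lemma~\ref{loops}, the remaining condition $\kappa_j(\theta_j)\le c\theta_j$ says that every loop $(t',x',g')$ in $\cC_j$ satisfies
\begin{equation}\label{key}
g'\le\theta_j(ct'-x').
\end{equation}
When $g'>0$ this is part of \eqref{theta}. Suppose that it fails for a loop with $g'\le0$. Then $x'-ct'>0$ and $\theta_j>-g'/(x'-ct')$. So \eqref{theta} supplies a loop $(t,x,g)$ with $g>0$, in a class $i\preceq j$, for which
\[
0\le\frac{-g'}{g}<\frac{x'-ct'}{ct-x}.
\]
Choose positive integers $p$ and $q$ with $p/q$ strictly between these two ratios. Then
\[
pg+qg'>0\qquad\text{and}\qquad px+qx'>c(pt+qt').
\]
Thus $p(t,x,g)$ followed by $q(t',x',g')$ is a plan with two loops and speed greater than $c$, contradicting $c>V$. This proves \eqref{key}.

Taking $(\varphi,\theta)=(\theta_i,\theta_j)$ in \eqref{speed} now gives $\Gamma\le c$, and so $\Gamma\le V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
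Applying Proposition~\ref{lb} to a sequence of plans with speeds tending to $V$ gives $\liminf_n\cB^{(n)}_\sigma/n\ge V$ almost surely. Applying Propositions~\ref{match} and~\ref{ub} along a sequence $c\downarrow V$ gives $\limsup_n\cB^{(n)}_\sigma/n\le V$ almost surely. By Proposition~\ref{match}, $V=\Gamma$.
\end{proof}

\section{Formulas for the growth rate}\label{rate}

In this section the process is sequential. To obtain Theorem~\ref{numbers} from the bounds already proved, the recursion for $r_j$ has to be expressed in terms of plans.

For $A\subset\R^2$, let $A^\downarrow$ be the closure of $A-[0,\infty)^2$, let $\langle A\rangle=(\operatorname{conv}A)^\downarrow$, and let $\Lambda_A(\theta)=\sup\{h+\theta a:(a,h)\in A\}$. If $\Lambda_A(\theta_0)$ is finite for some $\theta_0>0$, then
\begin{equation}\label{sep}
\langle A\rangle=\{(a,h):h+\theta a\le\Lambda_A(\theta)\text{ for all }\theta>0\},
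\end{equation}
and the same holds with $\theta\ge0$. Indeed, a point outside $\langle A\rangle$ is strictly separated from it by a linear functional with nonnegative coefficients, and adding a small multiple of $h+\theta_0a$ makes both coefficients positive.

For a function $f$, let $H(f)=\{(a,h)\in\R^2:h\le-f(a)\}$. Let $L_j$ be the set of points $(x/t,g/t)$ arising from loops in $\cC_j$. Lemma~\ref{loops} and \eqref{sep} give $H(\kappa_j^*)=\langle L_j\rangle$. Let $P_j$ be the set of (speed, growth) pairs of plans that use only the first $j$ classes, with $P_0=\varnothing$.

\begin{lemma}\label{hull}
$H(r_j)=\langle P_j\rangle=P_j^\downarrow$ for $1\le j\le K$.
\end{lemma}

\begin{proof}
First, a rational convex combination of points of $P_{j-1}\cup L_j$ lies in $P_j$ if its second coordinate is nonnegative. To see this, multiply the plans and loops involved by positive integers to make their durations proportional to the weights. Merge the plans class by class, preserving the order within each plan. Every partial sum of the gains is then a sum of partial sums from the separate plans, and so is nonnegative. Append the loops from $\cC_j$ in decreasing order of gain. The partial sums now first rise and then fall, ending at a nonnegative total, so the result is a plan.

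Let $Q=\langle P_{j-1}\cup L_j\rangle$. This is $H(\kappa_1^*)$ when $j=1$ and, by induction, $H(\mathfrak C[r_{j-1},\kappa_j^*])$ when $j>1$. In both cases
\[
H(r_j)=\{(a,h)\in Q:(a,0)\in Q\}.
\]
This set is closed, convex and stable under decreasing either coordinate. It contains $P_j$, because each point of $P_j$ is a convex combination of points of $P_{j-1}\cup L_j$ and has $h\ge0$. So $P_j^\downarrow\subset\langle P_j\rangle\subset H(r_j)$.

Conversely, by the first paragraph and rational approximation, the points of $Q$ with $h>0$ lie in $P_j^\downarrow$. There are such points, since $\cC_1$ has a loop with positive gain. By convexity, the points of $Q$ with $h=0$ are limits of them, and so also lie in $P_j^\downarrow$. Hence $H(r_j)\subset P_j^\downarrow$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numbers}]
Write $\Lambda=\Lambda_{P_K}$. For $c>\Gamma$, comparing Propositions~\ref{lb} and~\ref{ub} shows that a plan with speed $b$ and growth $h$ has $0\le h\le\theta_K(c)(c-b)$. Thus $\Lambda(\theta_K(c))$ is finite, and the supremum of the speeds of all plans is $V=\Gamma$. By Lemma~\ref{hull}, $r_K(a)\le0$ for $a<\Gamma$ and $r_K(a)=\infty$ for $a>\Gamma$. This gives the first assertion and, with Theorem~\ref{main}, the limit for $a>\Gamma$.

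Let $a<\Gamma$. By Lemma~\ref{hull} and \eqref{sep},
\[
-r_K(a)=\inf_{\theta>0}\{\Lambda(\theta)-\theta a\}.
\]
Take $\theta>0$ with $\Lambda(\theta)<\infty$, and take $c>\Lambda(\theta)/\theta$. Growths are nonnegative, so $\Lambda(\theta)\ge\theta\Gamma$ and $c>\Gamma$. Any loop with $g>0$ is itself a plan, so $g+\theta x\le t\Lambda(\theta)<\theta ct$. Hence $\theta_K(c)\le\theta$ by \eqref{theta}, and Proposition~\ref{ub} bounds the upper limit of $n^{-1}\log Z^{(n)}_\sigma[na,\infty)$ by $\theta(c-a)$. Minimizing along a sequence of pairs $(\theta,c)$ shows that this upper limit is at most $-r_K(a)$ almost surely.

For the lower limit, note that the convex set $H(r_K)$ contains $(a,-r_K(a))$ and also a point with first coordinate greater than $a$. So, for $\varepsilon>0$, it contains a point $(b,h)$ with $b>a$ and $h>-r_K(a)-\varepsilon$. Since $H(r_K)=P_K^\downarrow$, the speed and growth of some plan satisfy the same two inequalities. Applying Proposition~\ref{lb} and letting $\varepsilon\downarrow0$ completes the proof.
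\end{proof}

\end{document}
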